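\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title[Schr\"odinger-Hartree-Maxwell type equations]{Liouville theorems and classification for static Schr\"odinger-Hartree-Maxwell type equations beyond the conformal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of
\[
(-\Delta)^su=\big(|x|^{-\sigma}\ast u^p\big)u^q\quad\text{in }\R^n,\qquad 0<s<\tfrac n2,\quad 0<\sigma<n,
\]
without assuming symmetry, boundedness or decay. Dai, Liu and Qin classified them for $p\le p_c:=\frac{2n-\sigma}{n-2s}$ and $q\le q_c:=\frac{n+2s-\sigma}{n-2s}$. We go beyond this rectangle in both directions. Let $\Lambda:=\frac{n-2s}{n+2s}\big(q+\frac{\sigma}{2n-\sigma}p\big)$. We first prove a Liouville theorem in an explicit region which contains the known range and the set $\Lambda\le1-\frac1n$. Then, for every $p$ near $p_c$, we determine the least $q$ for which a positive solution exists and classify all solutions at that exponent. These thresholds form a smooth curve tangent to the line $\Lambda=1$. Finally, for $s=1$ and $\sigma=n-2$, we prove the Liouville theorem in the optimal half-plane $\Lambda<1$ in every dimension. The main tools are two estimates for the modulus of continuity of the logarithm of a potential.
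\end{abstract}
\maketitle
{\small{\bf Keywords:} Schr\"odinger-Hartree-Maxwell equations; Liouville theorems; Critical curve; Riesz potentials; Modulus of continuity.}

\section{Introduction}
\subsection{Liouville theorem and classification for all orders $0<s<\frac n2$}
This paper deals with nonnegative solutions of the equation
\begin{equation}\label{PDE}
(-\Delta)^su=\Big(\frac1{|x|^\sigma}\ast u^p\Big)u^q\qquad\text{in }\R^n
\end{equation}
and of its integral form
\begin{equation}\label{IE}
u(x)=\int_{\R^n}\frac{R_{2s,n}}{|x-y|^{n-2s}}\Big(\int_{\R^n}\frac{u^p(z)}{|y-z|^\sigma}dz\Big)u^q(y)\,dy,
\end{equation}
where $R_{2s,n}|x|^{2s-n}$ is the fundamental solution of $(-\Delta)^s$. We always assume $n\ge1$, $0<s<\frac n2$, $0<\sigma<n$ and $p,q>0$. Solutions of \eqref{IE} are continuous functions. Classical solutions of \eqref{PDE} are understood as in \cite{DLQ}. Thus $u\in C^{2s}$ if $s$ is an integer. If $s=m+\frac\alpha2$ with $m$ an integer and $0<\alpha<2$, then $u\in C^{2s+\epsilon}_{loc}$, $(1+|x|)^{-n-\alpha}u\in L^1$ and $(-\Delta)^s=(-\Delta)^m(-\Delta)^{\alpha/2}$. We write
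\[
\nu:=n-2s,\qquad p_c:=\frac{2n-\sigma}{\nu},\qquad q_c:=\frac{n+2s-\sigma}{\nu}.
\]

Particular orders and exponents were treated in \cite{CD,DFQ,DL,DQ,Liu}. Dai, Liu and Qin \cite[Theorem 1.4]{DLQ} then settled the whole rectangle $p\le p_c$, $q\le q_c$. At its corner $(p_c,q_c)$, the nontrivial solutions of \eqref{IE} are exactly
\begin{equation}\label{bubble}
u(x)=C_{n,s,\sigma}\Big(\frac{\lambda}{1+\lambda^2|x-x_0|^2}\Big)^{\nu/2},\qquad\lambda>0,\quad x_0\in\R^n,
\end{equation}
and elsewhere in the rectangle there are none. The rectangle is the set where both weights produced by the Kelvin transform have the sign needed for moving spheres. The same restriction appears in the recent study \cite{GJY} of singular solutions.

Nonexistence of supersolutions is studied in \cite{GMM,MS}; such results cannot reach a neighbourhood of the corner. For radial solutions of related second order systems, see \cite{BG}. Very recently the Lane-Emden conjecture and its fractional and Hartree versions were proved in \cite{OA,MW,GNTW} by localized Pohozaev identities. These works concern variational problems. Equation \eqref{PDE} has its usual variational structure only when $q=p-1$, and the subcritical part of that line already lies in the rectangle.

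To leave the rectangle we estimate the modulus of continuity of $\log u$. For $M,L>0$, let $\Cl(M,L)$ be the set of positive functions $g$ such that
\[
|\log g(x)-\log g(y)|\le M\arsinh(L|x-y|)\qquad\forall\,x,y\in\R^n.
\]
For $0<\gamma<n$ and $\beta\ge1$, put
\[
M_\gamma(\beta):=(2n-1-\gamma)\beta+\beta^{-1}.
\]

\begin{thm}\label{T-mod}
If $g\in\Cl(M_\gamma(\beta),L)$ and $|x|^{-\gamma}\ast g$ is finite, then $|x|^{-\gamma}\ast g\in\Cl(\gamma\beta,L)$.
\end{thm}

For $\beta=1$ this restates the comparison with Kelvin transforms on which the method of moving spheres in integral form rests \cite{Li04}. The case $\beta>1$ is what allows larger exponents.

For $n\geq2$, equations \eqref{PDE} and \eqref{IE} are equivalent by \cite[Theorem 1.3]{DLQ}, except possibly when $s\ge2$ is an integer and $p<1$. We remove this exception.

\begin{thm}\label{T-eq}
Let $n\ge2$. For all $p,q>0$, the nonnegative classical solutions of \eqref{PDE} are exactly the nonnegative solutions of \eqref{IE}.
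\end{thm}

The results below are governed by the quantity
\[
\Lambda=\Lambda(p,q):=\frac{n-2s}{n+2s}\Big(q+\frac{\sigma}{2n-\sigma}\,p\Big),\qquad\Lambda(p_c,q_c)=1.
\]

\begin{thm}\label{T-L}
Suppose that for some $\beta_1,\beta_2\ge1$,
\begin{equation}\label{cond}
p\nu\beta_1\le M_\sigma(\beta_2),\qquad q\nu\beta_1+\sigma\beta_2\le M_\nu(\beta_1),
\end{equation}
with at least one strict inequality. Then $u\equiv0$ is the only nonnegative solution of \eqref{IE}. This applies in each of the following cases:
\begin{itemize}
\item[(a)] $p\le p_c$, $q\le q_c$ and $(p,q)\ne(p_c,q_c)$;
\item[(b)] $p\le p_c$ and $\Lambda<1-\frac{1-(p/p_c)^2}{n+2s}$;
\item[(c)] $n\ge2$, $p\ge p_c$ and $q<q_c-\frac{\sigma}{2n-2-\sigma}(p-p_c)$;
\item[(d)] $\Lambda\le1-\frac1n$.
\end{itemize}
\end{thm}

Case (a) is the Liouville theorem of \cite{DLQ}. To see the size of the gain, take $n=5$, $s=2$, $\sigma=1$ and $q=5$. Then (a) requires $p\le9$, while $(\beta_1,\beta_2)=(1,4)$ gives $p<32.25$. The line $\Lambda=1$ is at $p=36$.

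Near $p_c$ we obtain the exact threshold and the solutions on it.

\begin{thm}\label{T-C}
There exist $\delta=\delta(n,s,\sigma)>0$ and a smooth positive function $q_*$ on $(p_c-\delta,p_c+\delta)$ with
\[
q_*(p_c)=q_c,\qquad q_*'(p_c)=-\frac{\sigma}{2n-\sigma},
\]
such that the following holds for $|p-p_c|<\delta$.
\begin{itemize}
\item[(i)] If $0<q<q_*(p)$, then $u\equiv0$ is the only nonnegative solution of \eqref{IE}.
\item[(ii)] If $q=q_*(p)$, then \eqref{IE} has a positive radial solution $Q_p$ for which $|x|^{\nu}Q_p(x)$ has a finite positive limit at infinity. Every nontrivial nonnegative solution has the form
\[
u(x)=\lambda^{\frac{n+2s-\sigma}{p+q-1}}Q_p\big(\lambda(x-x_0)\big),\qquad\lambda>0,\quad x_0\in\R^n.
\]
\end{itemize}
\end{thm}

\begin{cor}
For $n\ge2$, Theorems \ref{T-L} and \ref{T-C} hold for nonnegative classical solutions of \eqref{PDE}.
\end{cor}

\begin{rem}\label{opt}
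The curve $q=q_*(p)$ crosses every line through $(p_c,q_c)$ other than $\Lambda=1$. Hence no other line through this point bounds a half-plane of nonexistence. Thus (d) has the optimal slope, and by \eqref{bubble} its constant is optimal up to the factor $1-\frac1n$. Also, scaling does not predict the threshold. Since $q_*'(p_c)>-1$, positive solutions exist for some pairs with $p+q<p_c+q_c$, and do not exist for some nearby pairs with $p+q>p_c+q_c$.
\end{rem}

\subsection{Liouville theorem in integer order cases}
When both kernels are iterated Newtonian kernels, a sharp inequality for $-\Delta$ (Proposition \ref{P-N}) gives the following.

\begin{thm}\label{T-N}
Let $s$ and $j:=\frac{n-\sigma}2$ be integers. If
\begin{equation}\label{condN}
q+\Big(\frac{n-2}{n+2}\Big)^jp<\Big(\frac{n+2}{n-2}\Big)^s,
\end{equation}
then $u\equiv0$ is the only nonnegative solution of \eqref{PDE} or \eqref{IE}. In particular, for $n\geq3$, $s=1$ and $\sigma=n-2$, this holds in the whole half-plane $\Lambda<1$.
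\end{thm}

\begin{rem}
For fixed $s$ and $j$, the coefficients in \eqref{condN} are within $O(n^{-3})$ of those of the optimal half-plane. We expect nonexistence in $\{\Lambda<1\}$ for all $s$ and $\sigma$, but we have not proved this. We do not determine the threshold for $p$ far from $p_c$, and we make no claim about $q>q_*(p)$.
\end{rem}

Theorems \ref{T-mod} and \ref{T-eq} are proved in Sections 2 and 3. Sections 4, 5 and 6 contain the proofs of Theorems \ref{T-L}, \ref{T-C} and \ref{T-N}. The letter $C$ stands for positive constants whose values are unimportant, and $B_R=B_R(0)$. We fix a radially nonincreasing $\chi\in C_c^\infty(B_1)$ with $\chi=1$ in $B_{1/2}$.

\section{Moduli of continuity of Riesz potentials}
The class $\Cl(M,L)$ is stable under multiplication by positive constants, addition of nonnegative constants, and convolution with positive kernels when the result is finite. If $g_i\in\Cl(M_i,L_i)$, $a_i\ge0$ and $0<\sum a_iM_i\le M$, the concavity of $\arsinh$ on $[0,\infty)$ gives
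\begin{equation}\label{prod}
\prod g_i^{a_i}\in\Cl\Big(M,\ \frac1M\sum a_iM_iL_i\Big).
\end{equation}

\begin{lem}\label{coth}
Let $\beta\ge1$ and $c=1-\beta^{-2}$. For $t>0$,
\[
0\le\coth t-\beta^{-1}\coth(t/\beta)\le\tanh(ct/3).
\]
\end{lem}
\begin{proof}
The function $F(r)=\sqrt r\coth\sqrt r=1+\sum_{k\ge1}\frac{2r}{r+k^2\pi^2}$ is increasing and concave. The middle term equals $(F(t^2)-F(t^2/\beta^2))/t$. It therefore lies between $0$ and $c\,l(t)$, where $l(t)=\coth t-1/t$. Since $l'=1-l^2-2l/t$, the function $h=\artanh l$ satisfies $h'=1-\sinh(2h)/t\le1-2h/t$. Hence $(t^2h)'\le t^2$ and $h\le t/3$. Finally, $c\tanh(t/3)\le\tanh(ct/3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-mod}]
By scaling we may take $L=\frac12$. Put $w=|x|^{-\gamma}\ast g$, $m=n-\frac\gamma2$ and $c=1-\beta^{-2}$, so that $M_\gamma(\beta)=\beta(2m-c)$. The hypothesis reads
\begin{equation}\label{hyp}
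g(z)\le e^{(2m-c)t}g(z')\qquad\text{whenever }|z-z'|\le2\sinh(t/\beta).
\end{equation}
Let $|x-y|=2\sinh(\tau/\beta)$ with $\tau>0$. We must show that $w(x)\le e^{\gamma\tau}w(y)$.

Set $\lambda=\sinh(\tau/\beta)/\sinh\tau$. Choose the origin so that $x=\lambda e^{-\tau}\mathbf e$ and $y=\lambda e^{\tau}\mathbf e$ for a unit vector $\mathbf e$. For $\omega\in S^{n-1}$ define
\begin{gather*}
G(t)=e^{mt}g(\lambda e^t\omega),\qquad k(t)=(\cosh t-\mathbf e\cdot\omega)^{-\gamma/2},\\
H(t)=k(t-\tau)-k(t+\tau).
\end{gather*}
Then $H(t)>0$ for $t>0$. The substitution $z=\lambda e^t\omega$ gives
\begin{equation}\label{ray}
e^{\gamma\tau/2}w(y)-e^{-\gamma\tau/2}w(x)=C\int_{S^{n-1}}\int_0^\infty H(t)\big(G(t)-G(-t)\big)\,dt\,d\omega.
\end{equation}
We show that each ray contributes a nonnegative amount.

Let
\[
\epsilon(t)=\log\frac{\lambda\sinh t}{\sinh(t/\beta)}.
\]
Then $\epsilon(\tau)=0$, and $0\le\epsilon'(t)\le\tanh(ct/3)$ by Lemma \ref{coth}. For $0<t\le\tau$, the points $\lambda e^{\pm t}\omega$ are at distance $2\lambda\sinh t\le2\sinh(t/\beta)$. So $G(-t)\le G(t)$ by \eqref{hyp}.

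For $t>\tau$ we pair the points differently. The maps $t_\pm(t)=t\mp\epsilon(t)$ are increasing bijections of $(\tau,\infty)$, and $t_+\le t_-$. The points $\lambda e^{t_+}\omega$ and $\lambda e^{-t_-}\omega$ are at distance exactly $2\sinh(t/\beta)$. Since $t_++t_-=2t$, \eqref{hyp} gives
\begin{equation}\label{gain}
G(-t_-)\le e^{-ct}G(t_+).
\end{equation}
By Jensen's inequality, $\epsilon(t)/t\le\frac1t\int_0^t\tanh(cr/3)\,dr\le\tanh(ct/6)$. Therefore
\begin{equation}\label{loss}
\frac{t_-t_-'}{t_+t_+'}=\frac{1+\epsilon/t}{1-\epsilon/t}\cdot\frac{1+\epsilon'}{1-\epsilon'}\le e^{ct/3}e^{2ct/3}=e^{ct}.
\end{equation}
Next,
\[
-\frac{k'(r)}r=\frac\gamma2\cdot\frac{\tanh(r/2)}r\cdot\frac{\cosh r+1}{\cosh r-\mathbf e\cdot\omega}\cdot k(r)
\]
is nonincreasing for $r>0$, so $k(\sqrt{\,\cdot\,})$ is convex. Its difference quotient over $[(t-\tau)^2,(t+\tau)^2]$ is $-H(t)/(4t\tau)$. Hence $H(t)/t$ is nonincreasing for $t>\tau$. Together with \eqref{gain} and \eqref{loss}, this yields
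\[
H(t_-)G(-t_-)\,t_-'\le H(t_+)G(t_+)\,t_+'.
\]
Integrating, we get $\int_\tau^\infty H(t)G(-t)\,dt\le\int_\tau^\infty H(t)G(t)\,dt$. Thus \eqref{ray} is nonnegative.
\end{proof}

\section{Equivalence between PDE and IE}
We prove Theorem \ref{T-eq}. By \cite[Theorem 1.3]{DLQ}, we may assume that $s$ is an integer and $p<1$. A nontrivial nonnegative solution of \eqref{IE} is positive, and smooth by the usual bootstrap, so it solves \eqref{PDE}.

Conversely, let $u\ge0$ be a nontrivial solution of \eqref{PDE} and put $f=(-\Delta)^su\ge0$. The convolution in \eqref{PDE} is finite at a point where $u>0$. Hence $\int_{B_R}u^p\le CR^\sigma$ for $R\geq1$.

Let $\Gamma_\rho(x)=R_{2s,n}|x|^{-\nu}\chi(x/\rho)$. Then $(-\Delta)^s\Gamma_\rho=\delta_0-e_\rho$ with $|e_\rho|\le C\rho^{-n}1_{B_\rho}$, and so
\begin{equation}\label{rep}
u=\Gamma_\rho\ast f+e_\rho\ast u.
\end{equation}
Testing the equation with a cut-off function gives $\int_{B_{t+\rho}}f\le C\rho^{-2s}\int_{B_{t+2\rho}}u$. Fix $1<r<n/\nu$. By \eqref{rep} and Young's convolution inequality,
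\[
\|u\|_{L^r(B_t)}\le C\rho^{n/r-n}\|u\|_{L^1(B_{t+2\rho})}.
\]
Interpolating $L^1$ between $L^p$ and $L^r$, we obtain, for every $\varepsilon>0$,
\[
\|u\|_{L^1(B_t)}\le\varepsilon\|u\|_{L^1(B_{t+2\rho})}+C_\varepsilon\rho^{n-n/p}\|u\|_{L^p(B_t)}.
\]
Take $\varepsilon<2^{n-n/p}$ and iterate with $t=(2-2^{-i})R$ and $\rho=2^{-i-2}R$, $i\geq0$. This gives
\[
R^{-n}\|u\|_{L^1(B_R)}\le CR^{-n/p}\|u\|_{L^p(B_{2R})}\le CR^{(\sigma-n)/p}\to0.
\]
So $e_\rho\ast u\to0$ pointwise as $\rho\to\infty$, and \eqref{IE} follows from \eqref{rep} by monotone convergence. \qed

\section{Proof of Theorem \ref{T-L}}
Let $W_\gamma(x)=(1+|x|^2)^{-\gamma/2}$. For $0<\gamma<n$, the function $|x|^{-\gamma}\ast W_{2n-\gamma}$ is a multiple of $W_\gamma$ (see \cite[Section 4]{DLQ}). Normalize $K_\gamma=c_\gamma|x|^{-\gamma}$ so that $K_\gamma\ast W_{2n-\gamma}=W_\gamma$. After a fixed dilation of $x$, \eqref{IE} becomes
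\begin{equation}\label{sys}
u=K_\nu\ast(vu^q),\qquad v=K_\sigma\ast u^p.
\end{equation}
We work with this system from now on. For a nontrivial solution, $u$ and $v$ are positive and smooth. We set
\[
D:=|\nabla\log u|+|\nabla\log v|.
\]
Here $D\not\equiv0$, because a positive constant has infinite potential.

For $p>0$ and $q\ge0$, a \emph{limit pair} is a pair of positive $C^1$ functions, with $D$ bounded and $D\not\equiv0$, such that
\begin{equation}\label{lim}
u=\alpha_1+A_1K_\nu\ast(vu^q),\qquad v=\alpha_2+A_2K_\sigma\ast u^p
\end{equation}
for some constants $\alpha_i,A_i\ge0$. A term with $A_i=0$ is omitted. The next lemma follows the rescaling scheme of \cite{PQS}. Additive constants arise in the same way in \cite[Proposition 2.1]{GNTW}.

\begin{lem}\label{blow}
Let $(u_k,v_k)$ be positive solutions of \eqref{sys} with exponents $(p_k,q_k)\to(p,q)$, where $p>0$. Let $x_k$ be points with $D_k(x_k)>0$ and put $r_k=1/D_k(x_k)$. Suppose that $D_k\le CD_k(x_k)$ in $B_{\rho_k}(x_k)$, where $\rho_k/r_k\to\infty$. Then a subsequence of
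\[
\hat u_k=\frac{u_k(x_k+r_k\,\cdot)}{u_k(x_k)},\qquad\hat v_k=\frac{v_k(x_k+r_k\,\cdot)}{v_k(x_k)}
\]
converges in $C^1_{loc}$ to a limit pair, with
\begin{equation}\label{coef}
A_1=\lim r_k^{n-\nu}v_k(x_k)u_k(x_k)^{q_k-1},\qquad A_2=\lim r_k^{n-\sigma}\frac{u_k(x_k)^{p_k}}{v_k(x_k)}.
\end{equation}
\end{lem}
\begin{proof}
The logarithms of $\hat u_k,\hat v_k$ vanish at $0$ and are uniformly Lipschitz on balls exhausting $\R^n$. So a subsequence converges locally uniformly to a positive pair $(u,v)$. The rescaled pairs satisfy \eqref{lim} with $\alpha_i=0$ and with coefficients $A_{i,k}$ equal to the expressions under the limits in \eqref{coef}. Evaluating at $0$ shows that these are bounded, so we may assume that they converge.

Split each source by the cut-off $\chi(\cdot/R)$. The potentials of the inner parts are bounded in $C^{1,\epsilon}_{loc}$ for some $\epsilon>0$. The contribution $h\geq0$ of an outer part satisfies $h(0)\le1$, and hence $|\nabla^ih|\le CR^{-i}$ in $B_{R/4}$ for $i=1,2$. Thus the convergence holds in $C^1_{loc}$, and $D(0)=1$. Moreover, $u-A_1K_\nu\ast(\chi(\cdot/R)vu^q)$ is nonnegative and has gradient $O(1/R)$ in $B_{R/4}$. Letting $R\to\infty$ gives the first equation in \eqref{lim}. The second follows in the same way.
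\end{proof}

Suitable points are found by the usual selection. If $x_k$ maximizes $(d_k-|x-y_k|)D_k(x)$ over $B_{d_k}(y_k)$, then $D_k\le2D_k(x_k)$ in $B_{\rho_k}(x_k)$, where $\rho_k=\frac12(d_k-|x_k-y_k|)$. Hence
\begin{equation}\label{select}
\text{Lemma \ref{blow} applies at some }x_k\in B_{d_k}(y_k)\text{ whenever }d_kD_k(y_k)\to\infty.
\end{equation}
In particular, any positive solution of \eqref{sys} produces a limit pair with the same exponents.

\begin{lem}\label{start}
Every limit pair satisfies $u\in\Cl(\nu,L)$ and $v\in\Cl(\sigma,L)$ for some $L$.
\end{lem}
\begin{proof}
We treat $u$; the proof for $v$ is the same. We may assume $A_1>0$. The function $f=vu^q$ has Lipschitz logarithm, so $K_\nu\ast f$ is comparable with $(1+|x|)^{-\nu}\ast f$. Hence $u(x)\le C(1+d)^\nu u(y)$, where $d=|x-y|$. It follows that
\[
|\log u(x)-\log u(y)|\le\min\{Cd,\ C+\nu\log(1+d)\},
\]
and the right side is at most $\nu\arsinh(Ld)$ when $L$ is large.
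\end{proof}

\begin{prop}\label{nolim}
If $p>0$ and $q\geq0$ satisfy \eqref{cond} with at least one strict inequality, there is no limit pair.
\end{prop}
\begin{proof}
Put
\[
a_1=\frac{p\nu\beta_1}{M_\sigma(\beta_2)}\le1,\qquad a_2=\frac{q\nu\beta_1+\sigma\beta_2a_1}{M_\nu(\beta_1)}<1.
\]
By Lemma \ref{start}, $u\in\Cl(\nu\beta_1,L)$ for some $L$. Applying \eqref{prod} and Theorem \ref{T-mod} alternately, we find
\begin{gather*}
u^p\in\Cl(M_\sigma(\beta_2),a_1L),\qquad v\in\Cl(\sigma\beta_2,a_1L),\\
vu^q\in\Cl(M_\nu(\beta_1),a_2L),\qquad u\in\Cl(\nu\beta_1,a_2L).
\end{gather*}
By iteration, $L$ can be taken arbitrarily small. So $u$ and $v$ are constant, which contradicts $D\not\equiv0$.
\end{proof}

This proves the first assertion of Theorem \ref{T-L}. For the four cases, note that $M_\sigma(1)=p_c\nu$ and $M_\nu(1)=q_c\nu+\sigma=n+2s$.

In case (a), take $\beta_1=\beta_2=1$. In case (b), take $\beta_1=p_c/p$ and $\beta_2=1$. In case (c), take $\beta_1=1$ and $\beta_2=1+\frac{\nu(p-p_c)}{2n-2-\sigma}$, and use $\beta_2^{-1}\ge2-\beta_2$. Case (d) follows from (b) if $p\le p_c$. If $p>p_c$, take $\beta_1=1$ and $\beta_2=\frac{p\nu}{2n-1-\sigma}$. The first inequality in \eqref{cond} is then clear, and
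\[
q\nu+\sigma\beta_2\le\frac{2n-\sigma}{2n-1-\sigma}(n+2s)\Lambda<n+2s.
\]
Theorem \ref{T-L} is proved. \qed

\section{Proof of Theorem \ref{T-C}}
At $(p_c,q_c)$, system \eqref{sys} has the solution $(U,V):=(W_\nu,W_\sigma)$. For $p+q>1$, the system is invariant under the \emph{rescalings}
\[
(u,v)\mapsto\big(\lambda^\theta u(x_0+\lambda\,\cdot),\ \lambda^{\theta'}v(x_0+\lambda\,\cdot)\big),
\]
where $\theta=\frac{n+2s-\sigma}{p+q-1}$ and $\theta'=p\theta-n+\sigma$. At $(p_c,q_c)$ we have $\theta=\nu/2$.

\subsection{Construction of the curve}
Identify $\R^n\cup\{\infty\}$ with $S^n$ through $\xi=(2x,|x|^2-1)/(1+|x|^2)$. In this section, $L^r$ refers to the uniform probability measure $d\mu=CW_{2n}\,dx$. Define
\[
P_\gamma h=W_\gamma^{-1}K_\gamma\ast(W_{2n-\gamma}h).
\]
On the sphere, $P_\gamma$ has kernel $C|\xi-\xi'|^{-\gamma}$, and $P_\gamma1=1$. For $1<r<n/\gamma$ it is compact from $L^1$ to $L^r$ and from $L^{r'}$ to $C(S^n)$. With $\tilde u=u/U$ and $\tilde v=v/V$, system \eqref{sys} reads
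\begin{equation}\label{sph}
\tilde u=P_\nu(\tilde v\tilde u^qU^{q-q_c}),\qquad\tilde v=P_\sigma(\tilde u^pU^{p-p_c}).
\end{equation}

We diagonalize the linearization as in \cite{DPS,LLTX}. By the Funk-Hecke formula, $P_\gamma$ acts on spherical harmonics of degree $\ell$ as multiplication by
\[
e_\ell(\gamma)=\prod_{i=0}^{\ell-1}\frac{\gamma+2i}{2n-\gamma+2i}.
\]
The numbers $e_\ell(\nu)(q_c+p_ce_\ell(\sigma))$ decrease strictly with $\ell$ and equal $1$ for $\ell=1$. Therefore the kernel in $L^1$ of
\[
\mathcal L:=I-P_\nu(q_c+p_cP_\sigma)
\]
is spanned by $\xi_1,\dots,\xi_{n+1}$. Put $\langle h\rangle=\int h\,\xi_{n+1}d\mu$. Then $\langle P_\gamma h\rangle=e_1(\gamma)\langle h\rangle$ and $\langle\mathcal Lh\rangle=0$. Since $\xi_{n+1}$ increases with $|x|$ and has mean zero,
\begin{equation}\label{signs}
\langle\log U\rangle<0,\qquad\langle1/U\rangle>0,\qquad\langle1/V\rangle>0.
\end{equation}

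Let $X$ be the space of radial functions in $C(S^n)$, and let $X_0=\{h\in X:\langle h\rangle=0\}$. For each finite $r'$, the map $\epsilon\mapsto U^\epsilon\in L^{r'}$ is smooth near $0$. Hence
\[
\mathcal F(w,p,q)=w-P_\nu\big(w^qU^{q-q_c}P_\sigma(w^pU^{p-p_c})\big)
\]
is a smooth map from a neighbourhood of $(1,p_c,q_c)$ in $X_0\times\R^2$ to $X$. It vanishes at that point, and there
\[
\partial_w\mathcal F=\mathcal L,\qquad\partial_q\mathcal F=-P_\nu\log U,\qquad\partial_p\mathcal F=-P_\nu P_\sigma\log U.
\]
By the Fredholm alternative, $\mathcal L$ is an automorphism of $X_0$. By \eqref{signs}, $\partial_q\mathcal F\notin X_0$. The implicit function theorem gives a smooth curve of zeros $(w_p,p,q_*(p))$ through $(1,p_c,q_c)$. Differentiating in $p$ and applying $\langle\cdot\rangle$, we get $q_*'(p_c)=-e_1(\sigma)=-\frac\sigma{2n-\sigma}$.

Set $Q_p=Uw_p$ and $z_p=P_\sigma(w_p^pU^{p-p_c})$. Then $(Q_p,Vz_p)$ solves \eqref{sys} with $q=q_*(p)$, and $w_p,z_p\to1$ uniformly as $p\to p_c$. This proves the existence statement in (ii).

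\subsection{Limits at the conformal exponents}
\begin{lem}\label{conf}
Suppose that $(p,q)=(p_c,q_c)$ in Lemma \ref{blow}. Then, along a subsequence, the rescalings of $(u_k,v_k)$ with centre $x_k$ and factor $r_k$ converge in $C^1_{loc}$ to a rescaling of $(U,V)$. In particular, along this subsequence,
\begin{equation}\label{mass}
\int_{B_{r_k}(x_k)}v_ku_k^{q_k}\,dx\ge C^{-1}r_k^{\nu-\theta_k}.
\end{equation}
\end{lem}
\begin{proof}
Consider the limit pair. If $\inf u>0$, finiteness of the potentials forces $A_2=0$ and then $A_1=0$, so that $D\equiv0$. Hence $\inf u=0$, $\alpha_1=0$ and $A_1>0$.

We exclude $\alpha_2>0$ by moving spheres \cite{Li04}. Take any point as the origin. Let $u_\lambda(x)=(\lambda/|x|)^\nu u(\lambda^2x/|x|^2)$, and define $v_\lambda$ likewise with exponent $\sigma$. For $|x|>\lambda$,
\begin{align*}
u-u_\lambda&=A_1\int_{|z|>\lambda}G_\nu(x,z)(vu^{q_c}-v_\lambda u_\lambda^{q_c})\,dz,\\
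v-v_\lambda&=\alpha_2\big(1-(\lambda/|x|)^\sigma\big)+A_2\int_{|z|>\lambda}G_\sigma(x,z)(u^{p_c}-u_\lambda^{p_c})\,dz,
\end{align*}
where
\[
c_\gamma^{-1}G_\gamma=|x-z|^{-\gamma}-\big(|x-z|^2+\lambda^{-2}(|x|^2-\lambda^2)(|z|^2-\lambda^2)\big)^{-\gamma/2}>0.
\]
The set of $\lambda>0$ for which $u\ge u_\lambda$ outside $B_\lambda$ is closed. It contains $1/(2L)$ by Lemma \ref{start}. If $\alpha_2>0$ and $\lambda$ is in this set, then $v>v_\lambda$ and $u>u_\lambda$ for $|x|>\lambda$. Fatou's lemma also gives
\[
\partial_r(u-u_\lambda)>0\ \text{ on }\partial B_\lambda,\qquad\liminf_{|x|\to\infty}|x|^\nu(u-u_\lambda)>0.
\]
Since $u\in C^1$, the set is therefore open, and so it equals $(0,\infty)$. The inequality on $\partial B_\lambda$ now gives $2(x-x_0)\cdot\nabla u(x)+\nu u(x)\geq0$ for all $x$ and $x_0$. This forces $\nabla u\equiv0$, which contradicts $\inf u=0$.

Thus $\alpha_2=0$ and $A_2>0$. Put $a_k=r_k^{\theta_k}u_k(x_k)$ and $b_k=r_k^{\theta_k'}v_k(x_k)$. By \eqref{coef}, $b_ka_k^{q_k-1}\to A_1$ and $a_k^{p_k}/b_k\to A_2$. So $a_k,b_k$ have positive limits $a,b$, and $(au,bv)$ solves \eqref{sys}. The classification \eqref{bubble} identifies this solution. Estimate \eqref{mass} follows by a change of variables.
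\end{proof}

\subsection{Rigidity on and below the curve}
Mass far from a bubble acts on it as a positive background. This background enters the solvability condition for $\mathcal L$ with the same sign as $q_*(p)-q$, so the two cannot cancel. The idea is modelled on the sign argument in the blow-up analysis of the scalar curvature equation \cite{Li95}.

\begin{prop}\label{rigid}
Let $(p_k,q_k)\to(p_c,q_c)$ with $q_k\le q_*(p_k)$. Let $(u_k,v_k)$ be solutions of \eqref{sys} which converge locally uniformly to $(U,V)$ and satisfy
\begin{equation}\label{orth}
\int_{B_1}(\tilde u_k-w_{p_k})\,\xi_i\,d\mu=0,\qquad i=1,\dots,n+1.
\end{equation}
Suppose that $D_k\le C$ in $B_{4T_k}$, where $T_k\in(0,\infty]$ and $T_k\to\infty$. Then, for large $k$, we have $u_k\le2U$ in $B_{T_k}$. If moreover $T_k=\infty$, then $q_k=q_*(p_k)$ and $u_k=Q_{p_k}$.
\end{prop}
\begin{proof}
We drop the index $k$. Let $R\le T$ be the largest radius such that $\frac12\le\tilde u,\tilde v\le2$ in $B:=B_R$. Then $R\to\infty$. Put
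\begin{gather*}
\phi=1_B(\tilde u-w_p),\qquad\psi=1_B(\tilde v-z_p),\qquad\eta=q-q_*(p)\le0,\\
h_1=K_\nu\ast(1_{B^c}vu^q),\qquad h_2=K_\sigma\ast(1_{B^c}u^p).
\end{gather*}
Fix $r>1$ and $\kappa$ with $\max\{\nu,\sigma\}<\kappa<n/r$, and let
\[
\varepsilon=\|\phi\|_{L^r}+\|\psi\|_{L^r}+|\eta|+h_1(0)+h_2(0)+R^{-\kappa}.
\]
The last three terms vanish if $R=\infty$.

\emph{Step 1. Along any subsequence with $\varepsilon>0$, we have $R^{-\kappa}/\varepsilon\to1$.}
In $B_{R/2}$, the ratio $h_1/h_1(0)$ is bounded and tends to $1$ pointwise. In $B\setminus B_{R/2}$, which has measure $O(R^{-n})$, we have $0\le h_1/U\le2$. Since $1/U\in L^r$, it follows that $1_Bh_1/U=h_1(0)/U+o(\varepsilon)$ in $L^r$. The same holds for $h_2/V$.

Subtract from \eqref{sph} the equations for $(w_p,z_p)$. In $B$, apply the mean value theorem to the sources as functions of $(\tilde u,\tilde v,q)$. The resulting coefficients converge in $L^{r'}$ by dominated convergence. Outside $B$, the sources of $(w_p,z_p)$ have $L^1$ norm $O(R^{-n+o(1)})=o(\varepsilon)$. Hence, in $L^r$,
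\begin{align*}
\phi&=1_BP_\nu(q_c\phi+\psi+\eta\log U)+h_1(0)/U+o(\varepsilon),\\
\psi&=1_B\,p_cP_\sigma\phi+h_2(0)/V+o(\varepsilon).
\end{align*}
By compactness, a subsequence of $(\phi,\psi,\eta,h_1(0),h_2(0))/\varepsilon$ converges strongly to some $(\bar\phi,\bar\psi,\bar\eta,\bar h_1,\bar h_2)$, with $\bar\eta\le0\le\bar h_i$. The limit satisfies $\bar\psi=p_cP_\sigma\bar\phi+\bar h_2/V$ and
\[
\mathcal L\bar\phi=\bar\eta P_\nu\log U+\bar h_1/U+\bar h_2P_\nu(1/V).
\]
Apply $\langle\cdot\rangle$. The left side gives zero, and by \eqref{signs} each term on the right gives a nonnegative number. Thus $\bar\eta=\bar h_1=\bar h_2=0$. Now $\bar\phi\in\ker\mathcal L$, so \eqref{orth} gives $\bar\phi=0$, and then $\bar\psi=0$. This proves Step 1.

\emph{Step 2. $R=T$ for large $k$.}
Suppose that $R<T$ along a subsequence. By Step 1, $h_1(0)+h_2(0)=o(R^{-\kappa})$. Therefore
\begin{equation}\label{small}
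\int_{B_{4R}\setminus B_{R/8}}vu^q\,dx\le CR^{\nu-n+o(1)}+CR^\nu h_1(0)\to0.
\end{equation}
We claim that $D\le C/R$ for $R\le|x|\le2R$. Otherwise \eqref{select}, with $d_k=R/4$, gives points $x_k$ to which Lemma \ref{conf} applies. They satisfy $\frac34R\le|x_k|\le\frac94R$ and $r_k=o(R)$. Also $r_k\ge1/C$, since $x_k\in B_{4T}$. As $\nu-\theta_k>0$, \eqref{mass} contradicts \eqref{small}.

Integrating the claim radially from $\partial B$, we get $u\le CR^{-\nu}$ and $v\le CR^{-\sigma}$ in $B_{2R}\setminus B$. Splitting the integrals defining $h_i$ at $|z|=2R$ now gives
\[
h_i\le CR^{-n+o(1)}+Ch_i(0)=o(R^{-\kappa})\qquad\text{in }\overline B.
\]
So $h_1/U$ and $h_2/V$ tend to zero uniformly in $\overline B$. On the other hand, $1_B\tilde v\tilde u^qU^{q-q_c}$ and $1_B\tilde u^pU^{p-p_c}$ tend to $1$ in $L^{r'}$. By \eqref{sph}, $\tilde u,\tilde v\to1$ uniformly in $\overline B$. This contradicts the maximality of $R$.

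Step 2 gives the first assertion. If $T=\infty$, then $R=\infty$, and Step 1 forces $\varepsilon=0$ for large $k$.
\end{proof}

\subsection{Completion of the proof}
Suppose that the theorem fails for every $\delta$. Then there are $p_k\to p_c$, $0<q_k\le q_*(p_k)$ and positive solutions $(u_k,v_k)$ such that either $q_k<q_*(p_k)$ or $u_k$ is not a rescaling of $Q_{p_k}$. After passing to a subsequence, one of two cases occurs.

\emph{Case 1: every $D_k$ is bounded.} Choose $x_k$ with $D_k(x_k)\ge\frac12\sup D_k$.

\emph{Case 2: every $D_k$ is unbounded.} We select points as in the proofs of Harnack type inequalities \cite{LZ}. By \eqref{sys}, $u_k\ge c_kU$ for some $c_k>0$. Choose $S_k\ge1$ so large that
\[
m_k:=\max_{|x|\le S_k}(1-|x|/S_k)^3D_k(x)
\]
satisfies $m_k\ge k$ and $c_km_k^{\nu/3}\ge k$. Let $x_k$ be a maximum point and put $d_k=S_k-|x_k|$. Then $D_k\le8D_k(x_k)$ in $B_{d_k/2}(x_k)$. With $r_k=1/D_k(x_k)$, we have $r_k\le1$ and $d_k/r_k\ge k$.

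In both cases Lemma \ref{blow} gives, along a subsequence, a limit pair with exponents $(p_c,q)$, where $0\le q\le q_c$. Proposition \ref{nolim} with $\beta_1=\beta_2=1$ forces $q=q_c$. By Lemma \ref{conf}, there are rescalings of $(u_k,v_k)$, with centres $x_k+O(r_k)$ and factors comparable to $r_k$, which converge to $(U,V)$ in $C^1_{loc}$.

The derivatives of $\lambda^{\nu/2}U(x_0+\lambda x)/U(x)$ with respect to $(x_0,\lambda)$ at $(0,1)$ are $-\frac\nu2\xi_1,\dots,-\frac\nu2\xi_{n+1}$. Their Gram matrix on $B_1$ is invertible. By the inverse function theorem, a further rescaling, tending to the identity, achieves \eqref{orth}.

In Case 1, Proposition \ref{rigid} with $T_k=\infty$ contradicts the choice of $u_k$. In Case 2 it applies with $T_k=d_k/(Cr_k)$. Evaluating its conclusion on $\partial B_{T_k}$ gives
\[
r_k^{\theta_k}c_kS_k^{-\nu}\le C(r_k/d_k)^\nu.
\]
Since $r_k\le1$ and $\nu-\theta_k\ge\nu/3$ for large $k$, we obtain
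\[
c_k\le C\big(r_kS_k^3/d_k^3\big)^{\nu/3}=Cm_k^{-\nu/3}.
\]
This contradicts the choice of $S_k$, and Theorem \ref{T-C} is proved. \qed

\section{Proof of Theorem \ref{T-N}}
Here $n\ge3$. Let $\mathcal E$ be the space of functions $\phi$ such that $|\phi(x)-\phi(x')|\le C\log(1+|x-x'|)$ for some $C$. It contains $\log g$ for every $g\in\Cl(M,L)$. For $\phi\in\mathcal E$, $d\geq0$ and $y>0$, define
\begin{gather*}
\omega_\phi(d)=\sup_{|x-x'|=d}\big(\phi(x')-\phi(x)\big),\qquad E_\phi(y)=\max_{d\ge0}\big(\omega_\phi(d)-yd\big),\\
\N(\phi)=\Big(\int_0^\infty E_\phi(y)\,y^{n-1}dy\Big)^{\frac1{n+1}}.
\end{gather*}
The function $E_\phi$ is nonnegative and convex. It vanishes for large $y$ and is $O(\log\frac1y)$ as $y\to0$, so $\N(\phi)<\infty$. Moreover, $E_\phi(y)$ is convex in $\phi$, and $E_{a\phi}(y)=|a|E_\phi(y/|a|)$ for $a\ne0$. Therefore $\N$ is a seminorm. It vanishes only on constants.

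\begin{prop}\label{P-N}
Let $w\in C^2(\R^n)$ be positive, with $-\Delta w=g>0$ and $\log w,\log g\in\mathcal E$. Then
\[
\N(\log w)\le\frac{n-2}{n+2}\,\N(\log g).
\]
\end{prop}

Equality holds for $w=W_{n-2}$. The proof starts from the two-point maximum principle \cite{AC,IL}, and then integrates the resulting differential inequality over all slopes $y$.

\begin{proof}
Put $\psi=-\frac2{n-2}\log w$ and $\varphi=-\frac2{n+2}\log g$. We must show that $\N(\psi)\le\N(\varphi)$. Write $\omega=\omega_\psi$ and $E=E_\psi$, and let $y_0>0$ be the first zero of $E$. Let $d=d(y)$ be the smallest maximizer in the definition of $E(y)$. It is nonincreasing, positive on $(0,y_0)$ and zero at $y_0$, and $E'=-d$ almost everywhere. Define functions of $y$ by
\[
b=\frac{yd}2,\qquad4t=\frac{n+2}2\,\omega_\varphi(d)-\frac{n-2}2\,\omega(d),\qquad\vartheta=\tanh t.
\]
Since $w$ is positive and superharmonic, $\rho^{n-2}\min_{\partial B_\rho(x)}w$ is nondecreasing in $\rho$. Hence $\omega(\rho)-2\log\rho$ is nonincreasing, and the maximality of $d$ gives $b\le1$. In particular, $|t|\le C\log(2+1/y)$.

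\emph{Step 1. The two-point inequality.}
Fix $y\in(0,y_0)$ at which $d$ is differentiable, and write $E''=-d'(y)$. Let $a>0$ satisfy $ay^2E''<1$. Use $\omega(d+h)\le E(\eta)+\eta(d+h)$ with $\eta=y-ay^2h$. For some $h_0\in(0,d)$ we obtain
\[
\omega(d+h)<\Omega(d+h):=\omega(d)+yh-\tfrac12ay^2h^2,\qquad0<|h|\le h_0.
\]
Consider $\Psi(x,x')=\psi(x')-\psi(x)-\Omega(|x-x'|)$ on the set $\big||x-x'|-d\big|\le h_0$. Its supremum is $0$, and it can be approached only as $|x-x'|\to d$. Take $X_i\in\R^{2n}$ with $\Psi(X_i)\ge-i^{-2}$, and maximize $\Psi(X)-i^{-1}|X-X_i|^2$. This gives interior points $(x_i,x_i')$ at which
\[
\Psi\to0,\qquad\nabla\Psi\to0,\qquad\nabla^2\Psi\le o(1).
\]
In particular, $|\nabla\psi(x_i)|$ and $|\nabla\psi(x_i')|$ tend to $y$.

Fix $k>0$ and choose an orthonormal basis with $\mathbf e_1$ parallel to $x_i'-x_i$. Test the Hessian on $(\mathbf e_1,-k\mathbf e_1)$ and on $(\mathbf e_l,k\mathbf e_l)$, $l\ge2$, and add. We get
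\[
k^2\Delta\psi(x_i')-\Delta\psi(x_i)\le-(k+1)^2ay^2+(n-1)(k-1)^2\frac yd+o(1).
\]
Let $S=\Delta\psi-\frac{n-2}2|\nabla\psi|^2=\frac2{n-2}\,g/w$ and $\zeta=\frac{k-1}{k+1}$. Then
\[
k^2S(x_i')-S(x_i)\le(k+1)^2y^2\Big(-a+\frac{(n-1)\zeta^2}{2b}-\frac{n-2}2\zeta\Big)+o(1).
\]
By the definition of $t$, $S(x_i)\le e^{4t+o(1)}S(x_i')$. So the bracket is nonnegative for every $k>e^{2t}$, and by continuity also for $k=e^{2t}$. It is negative for $k=1$, whence $t>0$. For $k=e^{2t}$ we have $\zeta=\vartheta$, and thus
\[
a\le\tfrac12bZ,\qquad\text{where}\quad Z=\varrho\big((n-1)\varrho-(n-2)\big),\quad\varrho=\vartheta/b.
\]
This holds for every admissible $a$. Hence $Z>0$ and $y^2E''\ge2/(bZ)$. Since $yb'=b-\frac12y^2E''$, we conclude that
\begin{equation}\label{ode}
yb'\le b-\frac1{bZ}\qquad\text{a.e. in }(0,y_0).
\end{equation}
If $\varrho<1$, then $Z\le\varrho$, and so
\begin{equation}\label{ode2}
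yb'\le1-1/\vartheta\le\vartheta-1<0.
\end{equation}
In particular $b<1$ almost everywhere, because $b'=0$ at any point of differentiability where $b=1$.

\emph{Step 2. Integration.}
As a function of $\varrho>\frac{n-2}{n-1}$, the quantity $1/Z$ is convex. Its tangent at $\varrho=1$ gives $1/Z\ge1-n(\varrho-1)$. By \eqref{ode} and the convexity of $\artanh$ on $(0,1)$,
\[
\frac{yb^2b'}{1-b^2}\le-b+n\,\frac{\vartheta-b}{1-b^2}\le-b+n(t-\artanh b).
\]
Therefore $J:=y^n(\artanh b-b)\in[0,\infty]$ satisfies
\begin{equation}\label{J}
J'\le y^{n-1}\big(nt-(n+1)b\big)\qquad\text{a.e.}
\end{equation}
Since $d$ is nonincreasing, each of $b$ and $\min\{J,N\}$, for $N>0$, is locally on $(0,y_0]$ the sum of a Lipschitz function and a nonincreasing function. So their increments are at most the integrals of their derivatives.

We claim that $\liminf_{y\to0}J=0$. This is clear if $b\le\vartheta$ along a sequence $y\to0$, since then $J\le y^nt$ along it. Otherwise \eqref{ode2} holds for almost all small $y$. Since $1-\vartheta\ge e^{-2t}\ge y^C$ for small $y$, integration gives $1-b(y)\ge y^C/C$. Again $J\to0$.

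Integrate the derivative of $\min\{J,N\}$ over $(y_1,y_0)$, using \eqref{J} on $\{J<N\}$ and $J(y_0)=0$. Let $y_1\to0$ along a sequence on which $J\to0$, and then let $N\to\infty$. By dominated convergence,
\[
(n+1)\int_0^{y_0}b\,y^{n-1}dy\le n\int_0^{y_0}t\,y^{n-1}dy.
\]
Now $\omega(d)=E+2b$ and $yE'=-2b$. An integration by parts gives
\[
\int_0^{y_0}\omega(d)\,y^{n-1}dy=\frac{2(n+1)}n\int_0^{y_0}b\,y^{n-1}dy\le2\int_0^{y_0}t\,y^{n-1}dy.
\]
Finally,
\[
4t-2\omega(d)=\frac{n+2}2\big(\omega_\varphi(d)-\omega(d)\big)\le\frac{n+2}2\big(E_\varphi(y)-E(y)\big).
\]
Hence $\int_0^{y_0}(E_\varphi-E)\,y^{n-1}dy\ge0$. Since $E=0\le E_\varphi$ beyond $y_0$, we obtain $\N(\psi)\le\N(\varphi)$.
\end{proof}

We can now prove Theorem \ref{T-N}. By Theorem \ref{T-eq} and \eqref{select}, it suffices to exclude limit pairs. For such a pair, $\log u$ and $\log v$ belong to $\mathcal E$ by Lemma \ref{start}.

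Up to constants, convolution with $K_\nu$ or $K_\sigma$ is the Newtonian potential iterated $s$ or $j$ times. If the corresponding $A_i$ is positive, the intermediate potentials are finite and $C^2$, and they lie in the same class $\Cl(M,L)$ as the source. Proposition \ref{P-N} therefore applies to each of them. Adding a nonnegative constant to $w$ does not increase $\N(\log w)$. With $\tau=\frac{n-2}{n+2}$, we obtain
\[
\N(\log v)\le\tau^jp\,\N(\log u),\qquad\N(\log u)\le\tau^s\big(q\,\N(\log u)+\N(\log v)\big).
\]
Each inequality is trivial if the corresponding $A_i$ vanishes. By \eqref{condN}, $\tau^s(q+\tau^jp)<1$. Hence both seminorms vanish, so $u$ and $v$ are constant. This contradicts $D\not\equiv0$ and proves Theorem \ref{T-N}. \qed

\end{document}
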